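\documentclass[11pt,onecolumn,draftcls]{IEEEtran}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\Fix}{\mathrm{Fix}}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Nested Networks and the Complete Irreversibility of Graph Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The guessing number of a digraph $G$ is the logarithm of the largest number of fixed points of a coding function $f:A^n\to A^n$ whose interaction graph is contained in $G$. It decides the solvability of network coding instances, and its supremum over all alphabets is the entropy of $G$. Feedback vertex sets, routing and linear codes are all unaffected when every arc of $G$ is reversed, and Baber, Christofides, Dang, Riis and Vaughan asked whether the entropy is unaffected too. In this paper, we show that reversal can take the entropy from one end of its range to the other. For every $\epsilon>0$, we construct a digraph on $n$ vertices which is solvable over every alphabet with guessing number at least $(1-\epsilon)n$, while its reverse has guessing number at most $\epsilon n$ over every alphabet. The main tool is a nested product of networks, which converts the capacity of an index coding network into the normalised entropy of a digraph. We then derive three consequences. First, the normalised entropies of a digraph and of its reverse can approach any two numbers in $[0,1]$. Second, there is a solvable multiple unicast network in whose reverse no code does much better than guessing the messages blindly. Third, the same extreme behaviour occurs for monotone Boolean networks.
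\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Background: guessing numbers and reversibility}

In network coding \cite{ACLY00}, the nodes of a network may compute arbitrary functions of the symbols they receive. A multiple unicast instance is \textbf{solvable} if these functions can be chosen so that every destination recovers the message of its own source. Riis \cite{Rii07, Rii07a} translated this question into one about fixed points. The \textbf{guessing number} $g(G,q)$ of a digraph $G$ is the logarithm in base $q$ of the largest number of fixed points of a map $f:A^n\to A^n$, $|A|=q$, in which each $f_v$ only depends on the in-neighbours of $v$. For $q=2$, such maps are the \textbf{Boolean networks} used to model gene regulation. The supremum $g(G)$ over all $q$ is the \textbf{entropy} of $G$, and $n-g(G)$ is the broadcast rate of the index coding problem with side information graph $G$ \cite{AHLSW08, GR11}.

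A central problem is to read these quantities from the structure of $G$. The guessing number is at least the number of disjoint cycles and at most the size $k(G)$ of a minimum feedback vertex set \cite{Rii07, Ara08}. When the upper bound is reached, $G$ is called solvable. Gadouleau, Richard and Fanchon \cite{GRF16} identified the digraphs which are solvable by non-decreasing functions and the triangle-free undirected graphs which are linearly solvable. In both cases, the answer only involves cycles and feedback vertex sets.

All such criteria take the same value on $G$ and on its \textbf{reverse} $G^R$, obtained by reversing every arc. So does the linear guessing number, since a square matrix and its transpose have kernels of equal dimension. This is the duality of linear network codes \cite{KEHM04, Rii07b, Jaf14}. For non-linear codes, Riis \cite{Rii07b} and Dougherty and Zeger \cite{DZ06} showed that exact solvability need not survive reversal. However, an unsolvable digraph may still have entropy $k(G)$, so these examples do not separate $g(G)$ from $g(G^R)$. Baber et al.\ \cite[Problem 6.8]{BCDRV17} asked whether there is an \textbf{irreversible guessing game}, that is, a digraph with $g(G)\ne g(G^R)$. They proposed a candidate on ten vertices, and the question is taken up again in \cite{Gur23}. Behind it lies a broader one: how much of the entropy is determined by the properties that a digraph shares with its reverse?

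\subsection{Our approach and contribution}

We prove that these properties may determine \textbf{essentially nothing}. Our main result, Theorem \ref{th:main}, gives for every $\epsilon>0$ a digraph $G$ on $n$ vertices such that
$$
	g(G,q)=k(G)\ge(1-\epsilon)n \qquad\text{and}\qquad g(G^R,q)\le\epsilon n \qquad\text{for all } q\ge2.
$$
No assumption is made on the coding functions. In terms of index coding, $\epsilon n$ broadcast symbols suffice for $G$, while for $G^R$ one can hardly improve on sending all $n$ messages uncoded.

The starting point is a digraph on $37$ vertices whose entropy drops by at least $1/11$ under reversal (Proposition \ref{prop:seed}). The main difficulty is to amplify this gap. The usual tool is the lexicographic product, under which the broadcast rate is multiplicative \cite{BKL11, AK20}. It separates the two broadcast rates by an arbitrarily large factor, but it makes both of them $o(n)$, and so both entropies become $n-o(n)$. The reason is that a fixed point may have highly correlated coordinates, and may use cycles which pass through several sessions. A bound on the rate of independent messages says little about such fixed points.

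We overcome this by introducing the \textbf{nested product} of networks. Theorem \ref{th:contraction} shows that nesting contracts a suitable potential. The idea is that if the potential does not decrease, then the inputs of the outer network are nearly independent, and each of them is delivered to its own destination. We deduce in Theorem \ref{th:nested} that the normalised entropy of an iterated nested product converges to the capacity of the index coding network it is built from. This holds for every side information graph, and is a quantitative counterpart of the correspondence between networks and guessing games.

Theorem \ref{th:main} then has three consequences.
\begin{enumerate}
	\item The pairs $(g(G)/n,\ g(G^R)/n)$ are dense in the unit square (Corollary \ref{cor:square}).
	\item There is a multiple unicast network with $s$ sessions which is solvable over every alphabet, while every code for its reverse delivers uniformly random messages with probability at most $q^{-(1-\epsilon)s}$ (Corollary \ref{cor:network}). Blind guessing succeeds with probability $q^{-s}$.
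	\item There is a monotone Boolean network with $2^{(1-\epsilon)n}$ fixed points whose reversed interaction graph allows at most $2^{\epsilon n}$ (Corollary \ref{cor:monotone}).
\end{enumerate}

Several ideas come from earlier work. Combining codes of different characteristics goes back to \cite{DFZ05, LS09}, and our small digraph is built from the Fano and non-Fano configurations used in \cite{DFZ05, BKL11}. Its analysis applies the Zhang--Yeung inequality \cite{ZY98} to a V\'amos configuration, as in \cite{DFZ07}. Failures of a different duality, that of polymatroids, were found in \cite{Kac18, Csi20}. Other product constructions amplify gaps in network capacity \cite{Lov14, BGS17}. Finally, our use of a small penalty term to force structure on near-extremisers is in the spirit of \cite{GGMT25}.

The paper proceeds as follows. Section \ref{sec:prelim} gives the definitions and a random coding bound on the entropy. Section \ref{sec:seed} constructs the digraph on $37$ vertices. Section \ref{sec:nested} introduces and analyses the nested product. Section \ref{sec:irreversibility} proves the main theorem and its consequences.

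\section{Guessing numbers and index codes} \label{sec:prelim}

\subsection{Definitions}

Digraphs are finite, non-empty and loopless, and $\inn(v)$ is the in-neighbourhood of $v$. An alphabet $A$ is a finite set of size $q\ge2$. Let $G$ have vertex set $V$, with $|V|=n$. A \textbf{coding function} is a map $f:A^V\to A^V$. Its \textbf{interaction graph} $G(f)$ has an arc $(u,v)$ whenever $f_v$ depends essentially on $x_u$. We set
$$
	g(G,q):=\log_q\max\{|\Fix(f)| : G(f)\subseteq G\},\qquad g(G):=\sup_{q\ge2} g(G,q),\qquad \beta(G):=n-g(G).
$$
The largest size of a set inducing an acyclic subgraph is $\alpha(G)=n-k(G)$. A fixed point is determined by its restriction to a feedback vertex set. Thus $g(G,q)\le k(G)$ and $\beta(G)\ge\alpha(G)\ge1$. We say that $G$ is \textbf{solvable} over $A$ if $g(G,q)=k(G)$.

It will be convenient to allow several constraints on one variable. A \textbf{system} $S$ on a finite set $E$ is a set of \textbf{rules} $(Z,e)$, where $e\in E$ and $Z\subseteq E\setminus\{e\}$. A set of words $W\subseteq A^E$ \textbf{satisfies} $S$ if, for every rule $(Z,e)$, any two words of $W$ which agree on $Z$ also agree on $e$. We let $g(S)$ be the supremum of $\log_q|W|$ over all alphabets and all such sets $W$. A digraph is viewed as the system with rules $(\inn(v),v)$. A set satisfies it exactly when it is contained in $\Fix(f)$ for some $f$ with $G(f)\subseteq G$, so the two definitions of $g(G)$ agree.

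An \textbf{index code} for $G$ over $A$ is a map $\phi$ defined on $A^V$ all of whose fibres satisfy $G$. In other words, $x_v$ can be recovered from $\phi(x)$ and $x_{\inn(v)}$. It has \textbf{length} $\ell$ if it takes at most $q^\ell$ values, and then its largest fibre shows that $g(G,q)\ge n-\ell$. Conversely, for every $\ell>\beta(G)$, there is an index code of length $\ell$ over every sufficiently large alphabet \cite{AHLSW08, GR11}. We only use this converse for the lower bound in Theorem \ref{th:nested}.

All random variables take finitely many values, and $H$ and $I$ denote entropy and mutual information.

\subsection{A random coding bound}

The next lemma turns approximate dependencies into exact ones. It is a variant of the random coding characterisation of index coding in \cite{AK20}, in which the variables need not be independent.

\begin{lemma} \label{lem:random}
Let $S$ be a system on $E$, let $U=(U_e)_{e\in E}$ and $B$ be random variables, and let $r>0$. Suppose that the real numbers $m_e$ satisfy $H(U_e\mid B)\le m_e+r$ for all $e\in E$, and $H(U_e\mid U_Z,B)\le m_e$ for every rule $(Z,e)$. Then
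$$
	H(U\mid B)\le r\,g(S)+\sum_{e\in E}m_e.
$$
\end{lemma}

\begin{proof}
We work in base $2$. Fix $0<\epsilon<r$ and take $t$ independent copies of $(U,B)$, with $t$ large. Call an outcome $(u,b)$ typical if, for every subfamily $X$ of the variables $U_e$ and $B$, the corresponding part of $(u,b)$ has probability between $2^{-t(H(X)+\epsilon)}$ and $2^{-t(H(X)-\epsilon)}$. By the law of large numbers, there is a value $b$ such that $T:=\{u:(u,b)\text{ is typical}\}$ has conditional probability at least $1/2$ given $b$. Comparing conditional probabilities gives three estimates.
\begin{itemize}
	\item We have $|T|\ge 2^{t(H(U\mid B)-2\epsilon)-1}$.
	\item The projection of $T$ on the coordinate $e$ is contained in a set $X_e$ of size $\lceil 2^{t(m_e+r+2\epsilon)}\rceil$.
	\item For every rule $(Z,e)$ and every $u\in T$, the list $L_{Z,e}(u):=\{u'_e: u'\in T,\ u'_Z=u_Z\}$ has at most $2^{t(m_e+2\epsilon)}$ elements.
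\end{itemize}

Let $A$ have size $q=\lfloor 2^{t(r-\epsilon)}\rfloor$. Choose maps $\pi_e:A\to X_e$ independently and uniformly at random, and write $\pi(x)=(\pi_e(x_e))_{e \in E}$. Let $W$ consist of all $x\in A^E$ such that $\pi(x)\in T$ and such that, for every rule $(Z,e)$, no $a\ne x_e$ has $\pi_e(a)\in L_{Z,e}(\pi(x))$. If $x,x'\in W$ agree on $Z$, then $\pi_e(x'_e)\in L_{Z,e}(\pi(x))$, whence $x'_e=x_e$. Thus $W$ satisfies $S$.

For each $x$, the word $\pi(x)$ is uniform on $\prod_e X_e$. Given $\pi(x) \in T$, each $\pi_e(a)$ with $a\ne x_e$ is still uniform, and falls in a given list with probability at most $2^{-tr}$. Since $|S|\,q\,2^{-tr}\le1/2$ for large $t$, we obtain
$$
	q^{g(S)}\ge\mathbb{E}|W|\ge\frac{q^{|E|}\,|T|}{2\prod_e|X_e|}.
$$
We conclude by taking logarithms, dividing by $t$, and letting $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{corollary} \label{cor:converse}
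Let $D$ be a digraph and $r>0$. If $I(U_i;B,U_{\inn(i)})\ge r$ for every vertex $i$ of $D$, then
$$
	r\,\beta(D)\le H(B)+\sum_i H(U_i)-H(U).
$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:random} with $m_i=H(U_i)-r$, and use $H(U\mid B)\ge H(U)-H(B)$.
\end{proof}

\subsection{Lexicographic products}

The \textbf{lexicographic product} $G_1\bullet G_2$ has vertex set $V_1\times V_2$. It has an arc from $(u,u')$ to $(v,v')$ if either $(u,v)\in G_1$, or $u=v$ and $(u',v')\in G_2$. We write $G^{\bullet t}$ for the $t$-th power of $G$. Clearly, $(G_1\bullet G_2)^R=G_1^R\bullet G_2^R$ and $\alpha(G_1\bullet G_2)\ge\alpha(G_1)\alpha(G_2)$.

\begin{lemma}[See \cite{BKL11, AK20}] \label{lem:lex}
Let $G_1$ and $G_2$ be digraphs.
\begin{enumerate}
	\item Suppose that $G_2$ has an index code over $A$ with values in an alphabet $A'$, and that $G_1$ has an index code over $A'$ with values in $A''$. Then $G_1\bullet G_2$ has an index code over $A$ with values in $A''$.
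	\item We have $\beta(G_1\bullet G_2)\ge\beta(G_1)\beta(G_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, encode each block $\{v\}\times V_2$ with the code for $G_2$, and encode the results with the code for $G_1$. The vertex $(v,v')$ sees the blocks of all the in-neighbours of $v$. It therefore recovers the encoding of its own block, and then its own symbol.

For the second, let $U$ be uniform on a set $W$ satisfying $G_1\bullet G_2$, and let $U_v$ be its restriction to the block of $v$. Once $U_{\inn(v)}$ is given, $U_v$ ranges over a set satisfying $G_2$. In base $q$, we may then apply Lemma \ref{lem:random} to $G_1$ with $B$ constant, $m_v=g(G_2)$ and $r=\beta(G_2)$. This yields
$$
	\log_q|W|\le\beta(G_2)g(G_1)+|V_1|g(G_2)=|V_1||V_2|-\beta(G_1)\beta(G_2). \qedhere
$$
\end{proof}

\section{A small gap} \label{sec:seed}

\subsection{The digraph $\Gamma$}

Consider the following six relations with integer coefficients:
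\begin{align*}
	\rho_1&:\ y_1=y_0+a_1, & \rho_2&:\ y_2=y_0+a_2, & \rho_3&:\ y_3=y_0+a_3,\\
	\rho_4&:\ y_3=y_1+a_2, & \rho_5&:\ y_3=y_2+a_1, & \rho_6&:\ y_1+y_2=2y_0+a_3.
\end{align*}
They all hold for the vectors
\begin{equation} \label{eq:vectors}
	a_1=(1,0,0),\quad a_2=(0,1,0),\quad a_3=(1,1,0),\quad y_0=(0,0,1),\quad y_i=y_0+a_i \quad (1\le i\le3).
\end{equation}
We take one copy of these relations modulo $2$, and a second copy modulo $3$ in which each $y_i$ is renamed $z_i$. The two copies share $a_1,a_2,a_3$, so there are eleven \textbf{points}:
$$
	E:=\{a_1,a_2,a_3,\ y_0,y_1,y_2,y_3,\ z_0,z_1,z_2,z_3\}.
$$
The supports of the twelve relations are called \textbf{blocks}, and each block has characteristic $2$ or $3$. For a point $e$ of a block $C$, let $c(C,e)\ne0$ be the coefficient of $e$ when all terms of the relation are moved to the left. The two blocks given by $\rho_6$ are $\{y_1,y_2,a_3\}$ and $\{z_0,z_1,z_2,a_3\}$, and the ten others have three points each.

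\begin{definition}
The vertices of $\Gamma$ are the $37$ pairs $(C,e)$, where $C$ is a block and $e\in C$. For distinct vertices, there is an arc from $(C',e')$ to $(C,e)$ if and only if $e\in C'$.
\end{definition}

\subsection{Broadcast rates of $\Gamma$ and of its reverse}

\begin{proposition} \label{prop:seed}
Over every alphabet of size $q$, the digraph $\Gamma$ has an index code with at most $(3q)^7$ values, and hence $\beta(\Gamma)\le7$. On the other hand, $\beta(\Gamma^R)\ge 7+\frac{1}{11}$.
\end{proposition}

\begin{proof}
We first describe the code. For $p\in\{2,3\}$, choose a vector space $F_p$ over $\GF(p)$ with $q\le|F_p|\le3q$. Choose also arbitrary injections $\iota_p:A\to F_p$ and $\kappa_p:F_p\to\mathbb{Z}_{3q}$. For every point $e$, let
$$
	\sigma_p(e):=\sum_{C}c(C,e)\sum_{e'\in C}\iota_p(x_{C,e'})\in F_p,
$$
where $C$ runs over the blocks of characteristic $p$ containing $e$. The vertex $(C,e)$ sees every symbol occurring in $\sigma_2(e)$ or $\sigma_3(e)$, except its own. If $C$ has characteristic $p$, it is therefore enough for this vertex to learn $\sigma_p(e)$.

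Since every relation holds for the vectors \eqref{eq:vectors}, reading off their three coordinates gives
\begin{equation} \label{eq:syndrome}
\begin{aligned}
	\sigma_2(a_1)+\sigma_2(a_3)+\sigma_2(y_1)+\sigma_2(y_3)&=0,\\
	\sigma_2(a_2)+\sigma_2(a_3)+\sigma_2(y_2)+\sigma_2(y_3)&=0,\\
	\sigma_2(y_0)+\sigma_2(y_1)+\sigma_2(y_2)+\sigma_2(y_3)&=0,
\end{aligned}
\end{equation}
and the same identities hold for $\sigma_3$ with $z_i$ in place of $y_i$. We broadcast the seven values
$$
	\sigma_2(y_1),\ \sigma_2(y_2),\ \sigma_2(y_3),\quad \sigma_3(z_1),\ \sigma_3(z_2),\ \sigma_3(z_3),\quad \kappa_2(\sigma_2(a_3))+\kappa_3(\sigma_3(a_3)).
$$
By \eqref{eq:syndrome}, every vertex learns all the $\sigma_2(y_i)$ and $\sigma_3(z_i)$. Now consider a vertex $(C,a_i)$, where $C$ has characteristic $p$, and let $p'$ be the other prime. This vertex computes $\sigma_{p'}(a_i)$ from the symbols it sees, and deduces $\sigma_{p'}(a_3)$ by \eqref{eq:syndrome}. The seventh value then gives $\sigma_p(a_3)$, and \eqref{eq:syndrome} gives $\sigma_p(a_i)$. This proves the first statement.

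For the reverse, let $S$ be the system on $E$ with the rule $(C\setminus\{e\},e)$ for every vertex $(C,e)$.

\begin{claim}
We have $g(S)\le 43/11$.
\end{claim}

\begin{proof}
Let $X$ be uniform on a set satisfying $S$, and let $h=H(X)$ in base $q$. For $0\le i\le3$, let $Y_i=(X_{y_i},X_{z_i})$. The Zhang--Yeung inequality \cite{ZY98} states that any four random variables satisfy
\begin{multline*}
	H(Y_1)+2H(Y_0)+2H(Y_3)+H(Y_1,Y_2)+4H(Y_0,Y_1,Y_3)+H(Y_0,Y_2,Y_3)\\
	\le 3H(Y_0,Y_3)+3H(Y_0,Y_1)+3H(Y_1,Y_3)+H(Y_0,Y_2)+H(Y_2,Y_3).
\end{multline*}
By $\rho_1,\dots,\rho_5$, each pair on the right is determined by one of its members and a single $X_{a_j}$. Hence the right-hand side is at most $11\cdot3=33$.

The same relations show that $X_{a_1}$, $X_{a_2}$ and any one $Y_i$ determine $X$. In particular, $H(Y_i)\ge h-2$. Moreover, $X_{a_1}$ and $X_{a_2}$ are determined by $(Y_0,Y_1,Y_3)$ through $\rho_1$ and $\rho_4$, and by $(Y_0,Y_2,Y_3)$ through $\rho_5$ and $\rho_2$. They are also determined by $(Y_1,Y_2)$. Indeed, $\rho_6$ modulo $2$ gives $X_{a_3}$, then $\rho_6$ modulo $3$ gives $X_{z_0}$, and $\rho_1$ and $\rho_2$ modulo $3$ give $X_{a_1}$ and $X_{a_2}$. The three joint entropies on the left are thus equal to $h$, and $5(h-2)+6h\le33$.
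\end{proof}

Now let $x$ be uniform on a set $W$ satisfying $\Gamma^R$. Let $U_e$ be the family of all $x_{C,e}$ with $C\ni e$, and let $d_e$ be their number. In $\Gamma^R$, the in-neighbours of $(C,e)$ are the other vertices whose point lies in $C$. Hence $x_{C,e}$ is a function of $U_{C\setminus\{e\}}$ and of the other $d_e-1$ symbols of $U_e$. In base $q$, we therefore have $H(U_e\mid U_{C\setminus\{e\}})\le d_e-1$. Lemma \ref{lem:random}, with $B$ constant, $r=1$ and $m_e=d_e-1$, yields
$$
	\log_q|W|\le\frac{43}{11}+(37-11)=30-\frac1{11}. \qedhere
$$
\end{proof}

\begin{corollary} \label{cor:powers}
For $j\ge1$, let $D_j:=(\Gamma^R)^{\bullet j}$. Then $\beta(D_j)\ge(78/11)^j$, while $D_j^R$ has an index code of length $3\cdot7^j$ over every alphabet.
\end{corollary}

\begin{proof}
Both statements follow from Lemma \ref{lem:lex}. For the second, the number of values is at most $q_j$, where $q_0=q$ and $q_{j+1}=(3q_j)^7$. We have $3^{7/6}q_j=(3^{7/6}q)^{7^j}$, and $3^{7/6}\le4\le q^2$.
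\end{proof}

\section{Nested networks} \label{sec:nested}

\subsection{Definitions}

A \textbf{network} $N$ is an acyclic digraph together with a set $P$ of \textbf{sessions}. Each session has an \textbf{input} vertex with no in-arcs and an \textbf{output} vertex with no out-arcs, and all these vertices are distinct. As in \cite{Rii07, GRF16}, every vertex sends the same symbol on all its out-arcs. A \textbf{code} over $A$ assigns to each vertex other than an input a function of its in-neighbours. It induces a map $T:A^P\to A^P$ from the inputs to the outputs, and $N$ is \textbf{solvable} over $A$ if $T$ is the identity for some code.

The reverse network $N^R$ is obtained by reversing all arcs and exchanging the input and the output of each session. Merging the input and the output of each session yields a digraph $G_N$. We only form it when no loop arises, and we identify the merged vertices with $P$. Then $P$ is a feedback vertex set of $G_N$, and $G_{N^R}=(G_N)^R$.

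Let $D$ be a digraph on $\{1,\dots,K\}$ and let $b\ge0$ be an integer. The \textbf{index coding network} $N(D,b)$ has sessions $1,\dots,K$ and $b$ further vertices. Each of these $b$ vertices receives an arc from every input and sends an arc to every output. There is also an arc from input $i$ to output $j$ for each arc $(i,j)$ of $D$. If $D$ has an index code of length $b$ over $A$, then $N(D,b)$ is solvable over $A$. Note that $N(D,b)^R=N(D^R,b)$.

\begin{definition} \label{def:nested}
Let $M$ be a network with sessions $1,\dots,K$, let $N$ be a network with session set $P$, and let $\Omega:=P^K$. An \textbf{$i$-line} is a set of $|P|$ elements of $\Omega$ which only differ in their $i$-th coordinate. The \textbf{nested product} $M\star N$ consists of a copy $M_\omega$ of $M$ for each $\omega\in\Omega$, and a copy $N_{i,L}$ of $N$ for each $i$ and each $i$-line $L$. For all $\omega\in L$, the output $i$ of $M_\omega$ is identified with the input $\omega_i$ of $N_{i,L}$.

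The sessions of $M\star N$ are the $K|\Omega|$ pairs $(i,\omega)$. The session $(i,\omega)$ starts at the input $i$ of $M_\omega$ and ends at the output $\omega_i$ of $N_{i,L}$, where $L$ is the $i$-line through $\omega$.
\end{definition}

Each session of $M\star N$ crosses one copy of $M$ and then one copy of $N$. Therefore, if $M$ and $N$ are solvable over $A$, then so is $M\star N$. Likewise, if $M^R$ and $N^R$ are solvable over $A$, then so is $(M\star N)^R$.

Given $M$, we let $N_0$ be the network with one session and a single arc from its input to its output, and we set $N_{m+1}:=M\star N_m$. The session set of $N_m$ is denoted by $P_m$.

\begin{example}
Let $M=N(K_2,0)$, where $K_2$ is the cycle of length two. This network can only exchange its two messages. It has capacity zero, and yet $G_M$ is a cycle, whose entropy is half the number of sessions. Now suppose that $N$ permutes its sessions according to a permutation $\pi$. Two rounds through $M\star N$ take $(i,(\omega_1,\omega_2))$ to $(i,(\pi\omega_1,\pi\omega_2))$, so nesting doubles the length of the cycles. Hence $G_{N_m}$ is a disjoint union of cycles, each containing $2^m$ sessions, and $g(G_{N_m})=2^{-m}|P_m|$.
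\end{example}

\subsection{A potential which contracts under nesting}

Fix a parameter $0<\eta\le1$.

\begin{definition}
The \textbf{potential} of a network $N$ with session set $P$ is
$$
	\Phi(N):=\sup\frac{1}{|P|}\Big(H(u)-\sum_{a\in P}H(u_a\mid v_a)-\eta\sum_{a\in P}H(v_a)\Big).
$$
The supremum is over all alphabets $A$, all codes on $N$ over $A$ and all random inputs $u\in A^P$, where $v=T(u)$ and entropies are in base $|A|$.
\end{definition}

We have $0\le\Phi(N)\le1$. The inputs may be arbitrarily correlated, which allows us to control fixed points.

\begin{lemma} \label{lem:potential}
For every network $N$, we have $g(G_N)\le(\Phi(N)+\eta)|P|$.
\end{lemma}

\begin{proof}
The local functions of any $f$ with $G(f)\subseteq G_N$ form a code on $N$. A fixed point of $f$ is determined by its restriction $u$ to $P$, and $T(u)=u$. Take the fixed point uniformly at random. Then $H(u)=\log_q|\Fix(f)|$, $H(u_a\mid v_a)=0$ and $H(v_a)\le1$.
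\end{proof}

We shall also apply the definition to several copies of $N$ at once. Any $d$ copies of $N$, each with its own code over $A$, form one code on $N$ over $A^d$. Let $w_a\in A^d$ and $v_a\in A^d$ be their inputs and outputs for the session $a$, and let $Y$ be any further random variable. Averaging over the values of $Y$ gives, in base $|A|$,
\begin{equation} \label{eq:bundle}
	H(w\mid Y)-\sum_{a \in P} H(w_a\mid v_a,Y)\le\Phi(N)\,d\,|P|+\eta\sum_{a \in P} H(v_a\mid Y).
\end{equation}

\begin{theorem} \label{th:contraction}
Let $D$ be a digraph on $K$ vertices, $M=N(D,b)$ and $c=b/\beta(D)$. Then for every network $N$,
$$
	\Phi(M\star N)-c\le\Big(1-\frac{\eta}{3K}\Big)\big(\Phi(N)-c\big).
$$
\end{theorem}

\begin{proof}
Write $\Phi=\Phi(N)$. Fix a code on $M\star N$ over an alphabet of size $q$ and a random input, and take entropies in base $q$. For the session $(i,\omega)$, let $u_i(\omega)$ be its input, $w_i(\omega)$ the output $i$ of $M_\omega$, and $v_i(\omega)$ its output. For $Q\subseteq\Omega$, we write $v_i(Q)$ for the family $(v_i(\omega))_{\omega\in Q}$. We write $v_{<j}(Q)$, $v_{\le j}(Q)$ and $v(Q)$ when $i$ also ranges over $i<j$, over $i\le j$ and over all indices, respectively, and similarly for $u$ and $w$. Two facts are used throughout:
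\begin{itemize}
	\item $w(\omega)$ is a function of $u(\omega)$;
	\item if $Q$ is a union of $i$-lines, then $v_i(Q)$ is a function of $w_i(Q)$.
\end{itemize}
Define
$$
	\lambda:=\sum_{i,\omega}H(u_i(\omega)\mid v_i(\omega)),\qquad \mu:=\sum_{i,\omega}H(v_i(\omega)),\qquad \theta:=K\Phi|\Omega|-\big(H(u(\Omega))-\lambda-\eta\mu\big).
$$
Since $M\star N$ has $K|\Omega|$ sessions, the theorem will follow from
\begin{equation} \label{eq:goal}
	\theta\ge\frac{\eta}{3}(\Phi-c)|\Omega|.
\end{equation}

For $0\le j\le K$, a \textbf{$j$-box} is a subset of $\Omega$ obtained by fixing the first $j$ coordinates. Summing over all $j$-boxes $Q$, we set
$$
	h_j:=\sum_Q H(u(Q)\mid v_{\le j}(Q)),\qquad \pi_j:=\sum_Q H(v_j(Q)\mid v_{<j}(Q)) \quad (j\ge1).
$$
In particular, $h_0=H(u(\Omega))$ and $h_K=\sum_\omega H(u(\omega)\mid v(\omega))\le\lambda$.

\begin{claim} \label{claim:step}
For $1\le j\le K$, we have $h_{j-1}-h_j\le\Phi|\Omega|+\eta\pi_j$.
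\end{claim}

\begin{proof}
Let $Q$ be a $(j-1)$-box and $Y=v_{<j}(Q)$. For $a\in P$, let $Q_a\subseteq Q$ be the $j$-box with $j$-th coordinate $a$. Since $Q$ is a union of $j$-lines, the two facts above give
\begin{align*}
	H(u(Q)\mid Y)&=H(w_j(Q)\mid Y)+H(u(Q)\mid w_j(Q),v_j(Q),Y)\\
	&\le H(w_j(Q)\mid Y)+\sum_a H(u(Q_a)\mid w_j(Q_a),v_j(Q_a),Y)\\
	&=H(w_j(Q)\mid Y)-\sum_a H(w_j(Q_a)\mid v_j(Q_a),Y)+\sum_a H(u(Q_a)\mid v_j(Q_a),Y).
\end{align*}
We apply \eqref{eq:bundle} to the $|Q|/|P|$ copies $N_{j,L}$ with $L\subseteq Q$, and obtain
$$
	H(u(Q)\mid Y)\le\Phi|Q|+\eta\sum_a H(v_j(Q_a)\mid Y)+\sum_a H(u(Q_a)\mid v_j(Q_a),Y).
$$
In the terms indexed by $a$, replacing $Y$ by its subfamily $v_{<j}(Q_a)$ can only increase the entropy. It remains to sum over $Q$.
\end{proof}

We now show that $\theta$ controls two kinds of dependence: between the sessions of one copy of $M$, and along the $K$-lines. With $L$ running over the $K$-lines, let
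\begin{align*}
	\Delta&:=\sum_\omega\Big(\sum_i H(u_i(\omega),v_i(\omega))-H(u(\omega),v(\omega))\Big),\\
	\nu&:=\sum_L H(v_{<K}(L)),\qquad \delta:=\sum_\omega H(v_{<K}(\omega))-\nu.
\end{align*}
By subadditivity, $\Delta\ge0$, $\delta\ge0$ and $\nu\le\mu$.

\begin{claim} \label{claim:independence}
We have $\theta\ge\eta(\Delta+\delta)$ and $h_{K-1}-h_K\ge\Phi|\Omega|-\theta$.
\end{claim}

\begin{proof}
For $j<K$, every $j$-box is a disjoint union of $K$-lines, so $\pi_j\le\sum_L H(v_j(L)\mid v_{<j}(L))$. The chain rule then gives $\pi_1+\dots+\pi_{K-1}\le\nu$, and Claim \ref{claim:step} yields
\begin{equation} \label{eq:first}
	h_0-h_{K-1}\le(K-1)\Phi|\Omega|+\eta\nu.
\end{equation}
Let $\mu':=\sum_\omega H(v(\omega))\le\mu$. We have $\nu+\pi_K=\mu'-\delta$ and $\Delta=(\mu-\mu')+(\lambda-h_K)$. Adding the case $j=K$ of Claim \ref{claim:step} to \eqref{eq:first}, we get $h_0\le h_K+K\Phi|\Omega|+\eta(\mu'-\delta)$. As $\eta\le1$, it follows that
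$$
	\theta\ge(\lambda-h_K)+\eta(\mu-\mu'+\delta)\ge\eta(\Delta+\delta).
$$
For the second inequality, we use $h_K\le\lambda$, $\nu\le\mu$ and \eqref{eq:first}:
$$
	K\Phi|\Omega|-\theta=h_0-\lambda-\eta\mu\le h_0-h_K-\eta\nu\le h_{K-1}-h_K+(K-1)\Phi|\Omega|. \qedhere
$$
\end{proof}

The next claim says that the copies of $M$ deliver each input to its own output.

\begin{claim} \label{claim:delivery}
For $1\le i\le K$, we have $\sum_\omega I(u_i(\omega);w_i(\omega))\ge\Phi|\Omega|-2\theta/\eta$.
\end{claim}

\begin{proof}
Neither $\theta$ nor $\Phi$ depends on the order in which the sessions of $M$ are numbered, so we may assume that $i=K$. In sums over $\omega$, we omit the argument $\omega$. On a $K$-line $L$, the family $u(L)$ determines $w_K(L)$, which determines $v_K(L)$. Therefore,
\begin{align*}
	H(u(L),v_{<K}(L))&\le\sum_{\omega\in L}\big(H(w_K)+H(u,v_{<K}\mid w_K,v_K)\big)\\
	&=\sum_{\omega\in L}\big(I(w_K;v_K)+H(u,v_{<K}\mid v_K)\big)\\
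	&\le\sum_{\omega\in L}\big(I(w_K;v_K)+H(v_{<K})+H(u\mid v)\big).
\end{align*}
The $K$-lines are the $(K-1)$-boxes, so the left-hand sides sum to $h_{K-1}+\nu$. We obtain
$$
	h_{K-1}-h_K\le\sum_\omega I(w_K;v_K)+\delta.
$$
Next, for each $\omega$, we have $I(w_K;v_K)\le I(w_K;u_K)+I(w_K;v_K\mid u_K)$. Since $w_K$ is a function of $u$,
$$
	I(w_K;v_K\mid u_K)\le I(u_{<K},v_{<K};u_K,v_K)\le\sum_{j=1}^K H(u_j,v_j)-H(u,v).
$$
Summing over $\omega$ and using Claim \ref{claim:independence}, we conclude that
$$
	\sum_\omega I(u_K;w_K)\ge\Phi|\Omega|-\theta-\delta-\Delta\ge\Phi|\Omega|-2\theta/\eta. \qedhere
$$
\end{proof}

We can now prove \eqref{eq:goal}. Let $r:=\Phi|\Omega|-2\theta/\eta$. If $r\le0$, then $\theta\ge\eta\Phi|\Omega|/2$ and we are done, so suppose that $r>0$. Let $B(\omega)$ be the family of symbols on the $b$ intermediate vertices of $M_\omega$. For each $\omega$, take a copy of $(u(\omega),B(\omega))$, these copies being mutually independent. Let $U_i$ collect the copies of the $u_i(\omega)$, and let $B$ collect the copies of the $B(\omega)$. Then $H(B)\le b|\Omega|$.

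Since $w_i(\omega)$ is a function of $B(\omega)$ and $u_{\inn(i)}(\omega)$, Claim \ref{claim:delivery} gives $I(U_i;B,U_{\inn(i)})\ge r$ for every vertex $i$ of $D$. Moreover,
$$
	\sum_i H(U_i)-H(U)=\sum_\omega\Big(\sum_i H(u_i(\omega))-H(u(\omega))\Big)\le\Delta\le\theta/\eta,
$$
where the first inequality follows from $H(v(\omega)\mid u(\omega))\le\sum_i H(v_i(\omega)\mid u_i(\omega))$. By Corollary \ref{cor:converse}, $r\beta(D)\le b|\Omega|+\theta/\eta$. As $\beta(D)\ge1$, we obtain $r\le c|\Omega|+\theta/\eta$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Entropy of iterated nested products}

For $1\le b\le\beta(D)$, the ratio $b/\beta(D)$ is the capacity of $N(D,b)$, that is, the supremum of the common rates at which independent messages can be sent. After repeated nesting, neither correlations between messages nor cycles through several sessions give anything more.

\begin{theorem} \label{th:nested}
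Let $D$ be a digraph on $K$ vertices, let $1\le b\le\beta(D)$ be an integer, and let $N_m$ be the iterated nested products of $M=N(D,b)$. Then for all $m\ge1$ and $0<\eta\le1$,
$$
	\frac{b}{\beta(D)}\le\frac{g(G_{N_m})}{|P_m|}\le\frac{b}{\beta(D)}+\eta+\Big(1-\frac{\eta}{3K}\Big)^m.
$$
In particular, $g(G_{N_m})/|P_m|$ tends to $b/\beta(D)$ as $m\to\infty$.
\end{theorem}

\begin{proof}
The upper bound follows from $\Phi(N_0)\le1$, Theorem \ref{th:contraction} and Lemma \ref{lem:potential}.

For the lower bound, let $\ell>\beta(D)$, and take an index code for $D$ of length $\ell$ over a large alphabet $A'$. Let $A\supseteq A'$ have size $q=\lceil|A'|^{\ell/b}\rceil$. Then $M$ has a code over $A$ which delivers every tuple of messages from $A'$, and hence so does $N_m$. Thus $g(G_{N_m},q)\ge|P_m|\log_q|A'|$. We let $|A'|\to\infty$ and then $\ell\to\beta(D)$.
\end{proof}

\section{Application to irreversibility} \label{sec:irreversibility}

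\subsection{Completely irreversible digraphs}

\begin{theorem} \label{th:main}
For every $0<\epsilon\le1/2$, there is a digraph $G$ on $n$ vertices such that, for all $q\ge2$,
$$
	g(G,q)=k(G)\ge(1-\epsilon)n\qquad\text{and}\qquad g(G^R,q)\le\epsilon n.
$$
One can take $n\le\exp(\exp(\epsilon^{-C}))$ for an absolute constant $C$.
\end{theorem}

\begin{proof}
Let $\eta:=\epsilon^2/3$, and let $j$ be the least integer with $3(77/78)^j\le\eta$. Take $D=D_j$ from Corollary \ref{cor:powers}, with $K=37^j$ vertices, and let $b=3\cdot7^j$. Then $b/\beta(D)\le\eta$. Moreover, the reverse of $M=N(D,b)$ is $N(D^R,b)$, which is solvable over every alphabet.

Let $m:=\lceil(3K/\eta)\ln(1/\eta)\rceil$, $N:=N_m$ and $P:=P_m$. The network $N^R$ is solvable over every alphabet, by the remark following Definition \ref{def:nested}. On the other hand, Theorem \ref{th:nested} gives
\begin{equation} \label{eq:bad}
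	g(G_N)\le3\eta|P|=\epsilon^2|P|.
\end{equation}

Let $G_1:=(G_N)^R=G_{N^R}$, let $n_1$ be its number of vertices, and let $a:=n_1-|P| \ge 1$. The vertices outside $P$ form an acyclic set, so $\alpha(G_1)\ge a$. We claim that $G_1$ has an index code of length $a$ over every alphabet. Take a solution of $N^R$ over $\mathbb{Z}_q$, and for $v\notin P$ let $F_v(x_P)$ be the symbol carried by $v$ when the inputs are $x_P$. The set of all words $(x_P,F(x_P))$ satisfies $G_1$, and so do its translates. These translates are the fibres of
$$
	\phi(x):=(x_v-F_v(x_P))_{v\notin P},
$$
which is the desired code.

Now let $\gamma:=|P|/n_1$, $t:=\lceil\ln(1/\epsilon)/\gamma\rceil$ and $G:=G_1^{\bullet t}$, so that $n=n_1^t$. By Lemma \ref{lem:lex}, $G$ has an index code of length $a^t$ over every alphabet. Since also $\alpha(G)\ge a^t$, we have
$$
	n-a^t\le g(G,q)\le k(G)\le n-a^t
$$
for all $q$. Here $a^t/n=(1-\gamma)^t\le\epsilon$, which proves the statement on $G$. For the reverse, Lemma \ref{lem:lex} and \eqref{eq:bad} give
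$$
	\frac{\beta(G^R)}{n}\ge(1-\epsilon^2\gamma)^t\ge1-\epsilon^2\gamma t\ge1-\epsilon^2\big(\ln(1/\epsilon)+1\big)\ge1-\epsilon.
$$
Hence $g(G^R,q)\le g(G^R)\le\epsilon n$ for all $q$.

We finally bound $n$. Both $K$ and $m$ are polynomial in $1/\epsilon$. From $|P_{i+1}|=K|P_i|^K$ we get $|P|\le K^{K^m}$. Each nesting adds $1+b/K\le2$ vertices per session, so $n_1\le(2m+1)|P|$. Thus $t$ is also polynomial in $1/\epsilon$, and the bound on $n=n_1^t$ follows.
\end{proof}

\subsection{Consequences}

We first show that the two normalised guessing numbers can be prescribed independently.

\begin{corollary} \label{cor:square}
For all $x,y\in[0,1]$ and $\epsilon>0$, there is a digraph $G$ on $n$ vertices such that, for all $q\ge2$,
$$
	|g(G,q)/n-x|\le\epsilon\qquad\text{and}\qquad|g(G^R,q)/n-y|\le\epsilon.
$$
\end{corollary}

\begin{proof}
The corners $(1,0)$ and $(0,1)$ are approached by the digraphs of Theorem \ref{th:main} and their reverses. The corner $(0,0)$ is reached by a single vertex. The corner $(1,1)$ is approached by large cliques, since $g(K_n,q)=n-1$. Guessing numbers add over disjoint unions, so unions of copies of these digraphs approach every convex combination of the corners, uniformly in $q$.
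\end{proof}

We next return to multiple unicast networks.

\begin{corollary} \label{cor:network}
For every $\epsilon>0$, there is a network with $s$ sessions which is solvable over every alphabet and whose reverse has the following property. For every $q$ and every code over an alphabet of size $q$, at most $q^{\epsilon s}$ of the $q^s$ message tuples are delivered correctly.
\end{corollary}

\begin{proof}
Take the network $N^R$ in the proof of Theorem \ref{th:main}. The tuples delivered by a code on $N$ correspond to the fixed points of a coding function on $G_N$, and we apply \eqref{eq:bad}.
\end{proof}

Non-decreasing coding functions solve no more digraphs than routing does \cite{GRF16}, so solvability by such functions is preserved under reversal. Nevertheless, their number of fixed points is just as irreversible as in the general case.

\begin{corollary} \label{cor:monotone}
For every $\epsilon>0$, there is a non-decreasing $f:\{0,1\}^n\to\{0,1\}^n$ with at least $2^{(1-\epsilon)n}$ fixed points, such that $g(G(f)^R,q)\le\epsilon n$ for all $q\ge2$.
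\end{corollary}

\begin{proof}
We may assume that $\epsilon\le1$. Let $G$ be given by Theorem \ref{th:main} for $\epsilon/2$, with vertex set $V$. Let $A\subseteq\{0,1\}^d$ be the set of words of weight $\lfloor d/2\rfloor$, so that $|A|\ge2^d/(d+1)$. Let $f'$ be a coding function over $A$ with $G(f')\subseteq G$ and $|A|^{k(G)}$ fixed points.

For $x\in(\{0,1\}^d)^V$, let $f_v(x)$ be the bitwise OR of the words $f'_v(y)$, over all $y\in A^{\inn(v)}$ with $y\le x_{\inn(v)}$. This defines a non-decreasing Boolean network on $n=d|V|$ vertices. It extends $f'$, because $A^{\inn(v)}$ is an antichain. It therefore has at least $2^{(1-\epsilon)n}$ fixed points when $d$ is large.

Finally, any coding function over an alphabet of size $q$ whose interaction graph is contained in $G(f)^R$ can be viewed as a coding function on $G^R$ over an alphabet of size $q^d$. It thus has at most $q^{\epsilon n}$ fixed points.
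\end{proof}

We finish with a remark on the dependence on $n$. Theorem \ref{th:main} gives arbitrarily large digraphs with $g(G)/g(G^R)\ge(\log\log n)^{\Omega(1)}$. This ratio cannot grow very quickly. Indeed, routing shows that $g(G^R)$ is at least the fractional cycle packing number, and this number is within a factor $O(\log n\log\log n)$ of $k(G)$ by a theorem of Seymour \cite{Sey95}. The exact order of the largest ratio remains open.

\begin{thebibliography}{99}

\bibitem{ACLY00} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.

\bibitem{Rii07} S. Riis, ``Information flows, graphs and their guessing numbers,'' \emph{Electron. J. Combin.}, vol. 14, R44, 2007.

\bibitem{Rii07a} S. Riis, ``Graph entropy, network coding and guessing games,'' arXiv:0711.4175, 2007.

\bibitem{AHLSW08} N. Alon, A. Hassidim, E. Lubetzky, U. Stav, and A. Weinstein, ``Broadcasting with side information,'' in \emph{Proc. FOCS}, 2008.

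\bibitem{GR11} M. Gadouleau and S. Riis, ``Graph-theoretical constructions for graph entropy and network coding based communications,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{Ara08} J. Aracena, ``Maximum number of fixed points in regulatory Boolean networks,'' \emph{Bull. Math. Biol.}, vol. 70, 2008.

\bibitem{GRF16} M. Gadouleau, A. Richard, and E. Fanchon, ``Reduction and fixed points of Boolean networks and linear network coding solvability,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.

\bibitem{KEHM04} R. Koetter, M. Effros, T. Ho, and M. M\'edard, ``Network codes as codes on graphs,'' in \emph{Proc. CISS}, 2004.

\bibitem{Rii07b} S. Riis, ``Reversible and irreversible information networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{Jaf14} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

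\bibitem{DZ06} R. Dougherty and K. Zeger, ``Nonreversibility and equivalent constructions of multiple-unicast networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{BCDRV17} R. Baber, D. Christofides, A. N. Dang, S. Riis, and E. R. Vaughan, ``Graph guessing games and non-Shannon information inequalities,'' arXiv:1410.8349, 2014.

\bibitem{Gur23} E. G\"urp{\i}nar, ``Bounds on guessing numbers and secret sharing combining information theory methods,'' arXiv:2310.09232, 2023.

\bibitem{BKL11} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. FOCS}, 2011.

\bibitem{AK20} F. Arbabjolfaei and Y.-H. Kim, ``Generalized lexicographic products and the index coding capacity,'' arXiv:1608.03689, 2016.

\bibitem{DFZ05} R. Dougherty, C. Freiling, and K. Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.

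\bibitem{LS09} E. Lubetzky and U. Stav, ``Non-linear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

\bibitem{ZY98} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.

\bibitem{DFZ07} R. Dougherty, C. Freiling, and K. Zeger, ``Networks, matroids, and non-Shannon information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{Kac18} T. Kaced, ``Information inequalities are not closed under polymatroid duality,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{Csi20} L. Csirmaz, ``Secret sharing and duality,'' \emph{J. Math. Cryptol.}, vol. 15, 2021.

\bibitem{Lov14} S. Lovett, ``Linear codes cannot approximate the network capacity within any constant factor,'' \emph{Electronic Colloquium on Computational Complexity}, 2014.

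\bibitem{BGS17} M. Braverman, S. Garg, and A. Schvartzman, ``Coding in undirected graphs is either very helpful or not helpful at all,'' in \emph{Proc. ITCS}, 2017.

\bibitem{GGMT25} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol. 201, 2025.

\bibitem{Sey95} P. D. Seymour, ``Packing directed circuits fractionally,'' \emph{Combinatorica}, vol. 15, 1995.

\end{thebibliography}

\end{document}
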